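\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\bm}{\mathbf m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\TC}{TC}
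\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\title{On the Algebraic $K$-Theory of Fat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the relative $p$-adic $K$-groups of $R[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^n$ for every perfectoid ring $R$, every prime $p$, and all $d\geq1$ and $n\geq2$. This extends the known cases $n=2$ and $d=1$. When $R$ is a perfect $\FF_p$-algebra we list the cyclic summands of the integral relative groups. The main step does not depend on $R$: we determine the $p$-local equivariant stable homotopy type of the cyclic bar construction. We end with examples, one of which shows that the answer need not be a product of groups of Witt vectors.
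\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Trace methods have made the $K$-theory of several families of non-reduced rings computable in all degrees. Over a perfect field $k$ of characteristic $p$, Hesselholt and Madsen \cite{HMb} treated $k[x]/x^n$, and Lindenstrauss and McCarthy \cite{LM} treated $k[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^2$. Speirs \cite{Spe} revisited the first calculation in the framework of Nikolaus and Scholze \cite{NS}, and Riggenbach \cite{Ra,Rb} extended both to perfectoid base rings. There are also calculations for $k[x_1,\ldots,x_d]/(x_1^{a_1},\ldots,x_d^{a_d})$, explicit when $p$ divides no $a_i$ \cite{AGHL}, and for truncated polynomials in non-commuting variables \cite{Ang}.

For a ring $R$ and integers $d\geq1$ and $n\geq2$, put
\[
A=R[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^n,\qquad \fm=(x_1,\ldots,x_d)\subseteq A.
\]
The main theorem of \cite{Ra} computes $K_*(A,\fm;\ZZ_p)$ for $R$ perfectoid and $n=2$, and \cite[Theorem 1.1]{Rb} does so for $d=1$. Outside these two cases $K_2$ has been studied \cite{KS}, but we know of no calculation in all degrees, even for $\FF_p[x,y]/(x,y)^3$. We treat all $d$ and $n$. The answer has two parts, and each needs some terminology.

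A \emph{weight} is a nonzero vector $\bm\in\NN^d$. We write $m=|\bm|$ for the sum of its entries, $r=r(\bm)$ for the number of nonzero entries, $p^\nu$ for the largest power of $p$ dividing $\bm$, and $L=\lfloor m/n\rfloor$. For $j\geq1$ and $0\leq a\leq\nu$, set
\[
j_a=\lceil j/p^a\rceil,\qquad e_a=e_a(j)=m/p^a-nj_a,\qquad a(j)=\min(v_p(j),\nu).
\]

The first part counts cyclic words. Take an alphabet with $\binom{r(\mathbf b)-1}{|\mathbf b|-n}$ letters of weight $\mathbf b$ for each weight $\mathbf b$ with $|\mathbf b|\geq n$. This alphabet is finite. The weight of a word is the sum of the weights of its letters. For $1\leq j\leq L$ put $e=e_0=m-nj$. Let $\omega(j,\bm)$ be the number of cyclic words of length $j$ and weight $\bm$ whose group of rotational symmetries has an order $k$ with $p\nmid k$ and $e/k\equiv e \pmod 2$. Define
\[
\kappa(j,\bm)=\omega(j,\bm)-\epsilon(j,\bm),\qquad
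\epsilon(j,\bm)=\begin{cases}\binom{r-1}{e}&\text{if }a(j)=0,\\[2pt] \sum_{e/p<q\leq e}\binom{r-1}{q}&\text{if }a(j)>0.\end{cases}
\]
For $c\equiv N\pmod 2$, let $t(c,N)$ be the number of $h\geq0$ with $cp^h\leq N$ and $cp^h\equiv N\pmod 2$. Put $t(c,N)=0$ if $c\not\equiv N\pmod 2$.

The second part is the homology of a bidiagonal matrix. For $q\geq0$, call $j$ \emph{$q$-critical} if $e_{a(j)}(j)<q$. Define functions $y^q_1,\ldots,y^q_{2L+1}$ on $\{0,\ldots,\nu\}$ by
\begin{equation}\label{eq:y}
\begin{aligned}
y^q_{2j-1}(a)&=j_a+\max\left(-1,\lfloor (e_a-q)/2\rfloor\right),\\
y^q_{2j}(a)&=\begin{cases}j_a+\max\left(0,\lceil (e_a-q)/2\rceil\right)&\text{if $j$ is $q$-critical and }p^a\mid j,\\ y^q_{2j-1}(a)&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Let $R$ be perfectoid, let $\varphi$ be the Frobenius of $\Ainf=\Ainf(R)$, and let $\xi$ generate the kernel of $\theta\colon\Ainf\to R$. For $i\in\ZZ$ put
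\[
\fa_i(y)=\prod_{a=0}^{\nu}\varphi^a(\xi)^{\max(i-y(a),0)}\Ainf,\qquad Q_k=\fa_i(y^{q+1}_k+1)/\fa_i(y^q_k).
\]
For $k$ odd, inclusions of ideals induce maps $Q_k\to Q_{k\pm1}$ (Lemma~\ref{lem:ineq}). Their differences form a map
\[
\partial_i\colon Q_1\oplus Q_3\oplus\cdots\oplus Q_{2L+1}\longrightarrow Q_2\oplus Q_4\oplus\cdots\oplus Q_{2L}.
\]
With $i=\lfloor (N-q)/2\rfloor+1$, let $\Lambda_N(\bm,q)$ be $\ker\partial_i$ if $N-q$ is odd and $\coker\partial_i$ if $N-q$ is even.

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $R$ be a perfectoid ring, and let $d\geq1$, $n\geq2$ and $N\geq1$. The integers $\kappa(j,\bm)$ are non-negative, and
\[
K_N(A,\fm;\ZZ_p)\cong\bigoplus_{\bm}\bigoplus_{j=1}^{L}W_{t(m-(n-2)j,\,N)}(R)^{\kappa(j,\bm)}\ \oplus\bigoplus_{\substack{\bm\\ m\leq(n-1)N<pm}}\ \bigoplus_{q=0}^{r-1}\Lambda_N(\bm,q)^{\binom{r-1}{q}}.
\]
Here $W_t(R)$ denotes the $p$-typical Witt vectors of length $t$.
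\end{thm}

\begin{rem}
Both sums are finite, since $m-(n-2)j\geq 2m/n\geq m/(n-1)$.
\end{rem}

When $R$ is a perfect $\FF_p$-algebra, for instance a finite field, the theorem holds integrally, and Corollary~\ref{cor:perfect} writes each $\Lambda_N(\bm,q)$ as an explicit sum of groups $W_\ell(R)$. In mixed characteristic we leave $\Lambda_N(\bm,q)$ as a kernel or cokernel. No formula in terms of the groups $W_\ell(R)$ alone is possible there (Remark~\ref{rem:torsion}).

For $n=2$, the argument of \cite{Ra} splits the cyclic bar construction according to cyclic words in the variables. For $n>2$ the relations $x_ix_j=x_jx_i$ rule this out. Instead we filter the cyclic bar construction by the resolution of discriminants due to Vassiliev \cite{Vas}. We then show that the filtered object is a weight truncation, in the sense of Bondarko \cite{Bon}, of a much simpler one. Such a truncation is unique up to adding the slice cells of \cite{HHR}. So it suffices to write down the smallest truncation and to count the extra cells. The result, Theorem~\ref{thm:split}, plays the role that the theorem on cyclic polytopes of \cite{HMb} plays for $d=1$.

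\subsection{Outline}
Section~\ref{sec:red} reduces the problem, for any ring $R$, to the equivariant homotopy type of one space for each weight. Section~\ref{sec:thh} filters these spaces and Section~\ref{sec:split} splits them. Section~\ref{sec:tp} evaluates the relevant fixed points on representation spheres for $R$ perfectoid, and Section~\ref{sec:tc} deduces Theorem~\ref{thm:main}. Examples are in Section~\ref{sec:ex}.

\section{Reduction to a TC calculation}\label{sec:red}

In this section $R$ is any ring and $T=\THH(R)$. Let $\Pi$ be the pointed monoid of monomials of degree less than $n$, so that $A=R[\Pi]$. Since $\fm$ is nilpotent, $K(A,\fm)\simeq\TC(A,\fm)$ by \cite[Theorem 7.0.0.2]{DGM}. By \cite[Theorem 7.1]{HMa} and \cite[Sections IV.2--3]{NS}, there is an equivalence of cyclotomic spectra $\THH(A)\simeq T\wedge B^{cy}(\Pi)$. The grading of $\Pi$ gives a splitting of $\TT$-spaces
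\[
B^{cy}(\Pi)=S^0\vee\bigvee_{\bm}X_{\bm}.
\]
The fixed point space $X_{\bm}^{C_k}$ is $X_{\bm/k}$ if $k\mid\bm$ and a point otherwise. These identifications induce the Frobenius on the second factor.

Let $\cC_\nu$ be the $\infty$-category of genuine $\TT$-spectra, localized at the maps that are $p$-local equivalences of $C_{p^\nu}$-spectra. It is compactly generated by the $\TT/C_{p^a+}$ with $a\leq\nu$. Equivalences are detected by the geometric fixed points $\Phi^a=\Phi^{C_{p^a}}$ with $a\leq\nu$, which we regard as $p$-local spectra with an action of $\TT/C_{p^a}\cong\TT$. If $v_p(k)=a\leq\nu$, then $\TT/C_{p^a+}\to\TT/C_{k+}$ is an equivalence in $\cC_\nu$.

For $E\in\cC_\nu$, let $\Gamma^h_a(E)$ and $\Gamma^t_a(E)$ be the $p$-completions of
\[
(T\wedge\Phi^aE)^{h\TT}\qquad\text{and}\qquad\big((T\wedge\Phi^aE)^{tC_p}\big)^{h\TT}.
\]
The Frobenius of $T$ and the natural map $\Phi^{a+1}E\to(\Phi^aE)^{tC_p}$ induce a map $\varphi\colon\Gamma^h_{a+1}\to\Gamma^t_a$. We define an exact functor on $\cC_\nu$ by
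\begin{equation}\label{eq:gamma}
\Gamma=\lim\left(\Gamma^h_\nu\xrightarrow{\varphi}\Gamma^t_{\nu-1}\xleftarrow{\can}\Gamma^h_{\nu-1}\xrightarrow{\varphi}\cdots\xrightarrow{\varphi}\Gamma^t_0\xleftarrow{\can}\Gamma^h_0\right).
\end{equation}
We always view $X_{\bm}$ in $\cC_\nu$ for the $\nu$ attached to $\bm$.

\begin{prop}\label{prop:red}
For every ring $R$, the group $K_N(A,\fm;\ZZ_p)$ is the direct sum of the groups $\pi_N\Gamma(X_{\bm})$ over the weights with $m\leq(n-1)N<pm$.
\end{prop}

\begin{proof}
A $k$-simplex of $X_{\bm}$ other than the base point consists of $k+1$ monomials of degree less than $n$, so $k+1\geq m/(n-1)$. Hence the wedge of the $T\wedge X_{\bm}$ is also their product, and the same holds after taking homotopy orbits. The formula $\TC=\fib(\varphi-\can)$ of \cite[Section II.4]{NS} therefore splits as a product over the weights $\mathbf u$ not divisible by $p$. The group $C_p$ acts freely on the finite complex $X_{\mathbf u}$ away from the base point, so $\Gamma^t_0(X_{\mathbf u})=0$. Thus the factor for $\mathbf u$ is $\lim_\nu\Gamma(X_{p^\nu\mathbf u})$.

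Let $\bm=p^\nu\mathbf u$. The fiber of $\Gamma(X_{\bm})\to\Gamma(X_{\bm/p})$, where the target is $0$ if $\nu=0$, is the fiber of $\can\colon\Gamma^h_0(X_{\bm})\to\Gamma^t_0(X_{\bm})$. This is the $p$-completion of $\Sigma(T\wedge X_{\bm})_{h\TT}$ by \cite[Corollary I.4.3 and Lemma II.4.2]{NS}, and it has no homotopy in degrees below $m/(n-1)$. So $\pi_N$ of the limit is attained at the last $\nu$ with $m\leq(n-1)N$, and it is zero if there is no such $\nu$.
\end{proof}

\section{THH as a filtered $\TT$-spectrum}\label{sec:thh}

Fix a weight $\bm$, and write $\cC=\cC_\nu$. We write $\rho$ for the real regular representation of the finite cyclic group at hand, and $\CC(k)$ for the character $z\mapsto z^k$ of $\TT$.

\subsection{Configurations on the circle}
The part of weight $\bm$ of the cyclic bar construction of $\NN^d$ is the space $\cS=\prod_i\operatorname{Sym}^{m_i}(\TT)$. Its points are the finitely supported functions $\zeta\colon\TT\to\NN^d$ with sum $\bm$. Call $t\in\TT$ \emph{heavy} for $\zeta$ if $|\zeta(t)|\geq n$, and let $\cH\subseteq\cS$ consist of the $\zeta$ that have a heavy point. Then $X_{\bm}=\cS_+/\cH_+$.

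For $k\geq1$ the space $\operatorname{Sym}^k(\TT)$ is equivariantly homotopy equivalent to $\TT/C_k$ \cite[Section 7.2]{HMa}. So $\cS$ is equivalent to an $r$-torus on which $\TT$ acts through the cocharacter $\bm$. After a change of basis this torus is the product of $\TT/C_{\gcd(\bm)}$ and an $(r-1)$-torus with trivial action. Hence in $\cC$
\begin{equation}\label{eq:torus}
\cS_+\simeq\bigvee_{q=0}^{r-1}\left(\Sigma^q\,\TT/C_{p^\nu+}\right)^{\vee\binom{r-1}{q}}.
\end{equation}

For $1\leq j\leq L$, let $Y_j=Y_j(\bm)\subseteq\cS$ consist of the $\zeta$ for which every $j$th root of unity is heavy. This is a finite $C_j$-complex of dimension at most $e=m-nj$. For $k\mid j$, the fixed pair $(\cS,Y_j)^{C_k}$ is the corresponding pair for $j/k$ and $\bm/k$ if $k\mid\bm$, and is empty otherwise.

\begin{lem}\label{lem:Y}
We have $H_i(\cS,Y_j;\ZZ)=0$ for $i\leq e$. The Euler characteristic of $Y_j$ is $(-1)^e$ times the number of words of length $j$ and weight $\bm$.
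\end{lem}

\begin{proof}
It suffices to work over an arbitrary field $\FF$. Let $O=\FF[x_1,\ldots,x_d]$ and $I=(x_1,\ldots,x_d)^n$. Cut the circle at the $j$th roots of unity. The chains on each arc form a bar construction, so the chains on $Y_j$ are the part of weight $\bm$ of the Hochschild complex of $O$ with coefficients in $I^{\otimes j}=I\otimes^{\mathbb L}_O\cdots\otimes^{\mathbb L}_OI$. The chains on $\cS$ are obtained by replacing $I$ with $O$. The coefficients are symmetric bimodules, and the Koszul resolution gives $O\otimes^{\mathbb L}_{O\otimes O}O\simeq\Omega:=\bigoplus_i\Omega^i_{O/\FF}[i]$. So the inclusion of $Y_j$ in $\cS$ induces the part of weight $\bm$ of $I^{\otimes j}\otimes_O\Omega\to\Omega$.

By \cite{EK}, the minimal free resolution $F$ of $I$ has a basis in homological degree $i$ consisting of the pairs $(x^{\mathbf a},\sigma)$. Here $|\mathbf a|=n$, and $\sigma$ is a set of $i$ indices smaller than the largest index occurring in $x^{\mathbf a}$. The weight of such a pair is that of $x^{\mathbf a}\prod_{l\in\sigma}x_l$. Thus the basis of $F$ is our alphabet, with a letter of weight $\mathbf b$ in homological degree $|\mathbf b|-n$.

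The cofiber of $I^{\otimes j}\otimes\Omega\to\Omega$ is an iterated extension of the complexes $O/I\otimes F^{\otimes l}\otimes\Omega$ with $0\leq l<j$. In homological degree $i$ these are concentrated in internal degrees at most $(n-1)+nl+i$, which is less than $m$ when $i\leq e$. This proves the first claim. The graded Euler characteristic of $\Omega$ is $1$, so that of $F^{\otimes j}\otimes\Omega$ counts words of length $j$ with signs. Every such word of weight $\bm$ has homological degree $e$.
\end{proof}

\subsection{The filtration by heavy points}
A \emph{filtered object} is a sequence $E_0\to\cdots\to E_L$ in $\cC$. We put $\gr^jE=E_j/E_{j-1}$, with $E_{-1}=0$.

Let $\cP_j$ be the compact space of probability measures on $\TT$ supported on at most $j$ points, so that $\cP_0=\emptyset$. Let $\cH_j\subseteq\cS\times\cP_j$ be the closed subspace of pairs $(\zeta,\mu)$ such that $\mu$ is supported on heavy points of $\zeta$. Define
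\[
X_j=\cofib(\cH_{j+}\to\cS_+),\qquad \cT_j=\cofib\big((\cS\times\cP_j)_+\to\cS_+\big).
\]
The inclusions give a map of filtered objects $X\to\cT$, with $X_0=\cT_0=\cS_+$.

\begin{lem}\label{lem:gr}
We have $X_L\simeq X_{\bm}$. For $j\geq1$, the map $\gr^jX\to\gr^j\cT$ is the inclusion
\[
\TT_+\wedge_{C_j}(S^{2\rho-1}\wedge Y_{j+})\longrightarrow\TT_+\wedge_{C_j}(S^{2\rho-1}\wedge\cS_+).
\]
\end{lem}

\begin{proof}
Let $\Delta$ be the simplex of probability measures on $C_j$. Let $\Theta$ be the space of weakly monotone maps $\TT\to\TT$ of degree one that are linear between consecutive points of $C_j$. Lift $h\in\Theta$ to $\RR$. The mean of $h(t)-t$ and the lengths of the images of the $j$ arcs identify $\Theta$ with $\TT\times\Delta$. Precomposition by $C_j$ translates the first factor and cyclically permutes the second. The map
\[
\Theta\times_{C_j}(\Delta\times Y_j)\to\cH_j,\qquad (h,\mu,\zeta)\mapsto(h_*\zeta,h_*\mu)
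\]
sends the part over $\partial(\Delta\times\Delta)$ into $\cH_{j-1}$, and sends the rest bijectively onto $\cH_j\setminus\cH_{j-1}$. All spaces are compact Hausdorff, so this exhibits $\cH_j$ as a pushout. The same holds with $\cS$ in place of $Y_j$ and $\cS\times\cP_j$ in place of $\cH_j$. Since $\Delta/\partial\Delta\cong S^{\rho-1}$, the second claim follows. It also follows that $\cH_j$ has the homotopy type of a finite $\TT$-complex.

A configuration has at most $L$ heavy points. So on each fixed point set, $\cH_L\to\cH$ is a surjection of compact spaces whose fibers are simplices. By the Vietoris--Begle theorem it is a stable equivalence on each fixed point set.
\end{proof}

\section{Splitting off the cyclic words}\label{sec:split}

A \emph{dimension function} is a non-increasing function $y\colon\{0,\ldots,\nu\}\to\NN$. Let $S^y$ be the smash product over $h=1,\ldots,y(0)$ of the spheres $S^{\CC(p^a)}$, where the $h$th factor uses the largest $a$ with $y(a)\geq h$. Then $\Phi^aS^y=S^{2y(a)}$. For $y\leq y'$ we define $S^y\to S^{y'}$ factor by factor, using the power maps $S^{\CC(p^a)}\to S^{\CC(p^{a'})}$ and the inclusions of $S^0$. This is a strict functor to $\TT$-spaces under $S^0$, and $S^{y+1}=S^{\CC(p^\nu)}\wedge S^y$ naturally in $y$. If $y$ and $y'$ agree on $\{a,\ldots,\nu\}$, the map is a homeomorphism on $C_{p^a}$-fixed points. We write $S^{y'}/S^y$ for its cofiber.

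By Lemma~\ref{lem:ineq} below, we may define
\[
V_k=\Sigma^{q-1}S^{y^{q+1}_k+1}/S^{y^q_k},\qquad M(\bm,q)=\fib\Big(\bigvee_{k\text{ odd}}V_k\to\bigvee_{k\text{ even}}V_k\Big),
\]
where the map is the difference of the maps $V_k\to V_{k\pm1}$. For $a\leq\nu$ and $c\geq1$, let $D(a,c)=\TT_+\wedge_{C_{p^a}}S^{c\rho-1}$.

\begin{thm}\label{thm:split}
The integers $\kappa(j,\bm)$ are non-negative, and there is an equivalence in $\cC$
\[
X_{\bm}\simeq\bigvee_{q=0}^{r-1}M(\bm,q)^{\vee\binom{r-1}{q}}\ \vee\ \bigvee_{j=1}^L\bigvee_{a=0}^{a(j)}D\Big(a,\frac{m-(n-2)j}{p^a}\Big)^{\vee\kappa(j/p^a,\,\bm/p^a)}.
\]
\end{thm}

The proof takes up the rest of this section.

\subsection{Connectivity and dimension}

\begin{defn}
Let $f\colon\{0,\ldots,\nu\}\to\RR$ be non-increasing and let $E\in\cC$. Write $E>f$ if $\pi_i\Phi^aE=0$ whenever $i\leq f(a)$. Write $E\leq f$ if $[E,E']=0$ for all $E'>f$. For $0\leq j\leq L$ put
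\[
w_j(a)=\frac{m-(n-2)j}{p^a}-1.
\]
A filtered object $E$ is \emph{low} if $\gr^jE\leq w_j$ for all $j$, and \emph{high} if $\gr^jE>w_j$ for all $j$.
\end{defn}

These conditions are stable under extensions and retracts. By isotropy separation, $E'>f$ implies $\pi_i^{C_{p^a}}E'=0$ for $i\leq f(a)$. So a finite complex is $\leq f$ if each of its cells $\TT/C_k\times D^i$ has $v_p(k)\leq\nu$ and $i\leq f(v_p(k))$. We will often use that $w_j(a)=2j_a+e_a-1$ for $j\geq1$ and $a\leq a(j)$.

\begin{lem}\label{lem:orth}
Every map from a low filtered object to a high one is null. The object $X$ is low, and $Z=\cofib(X\to\cT)$ is high.
\end{lem}

\begin{proof}
Since $n\geq2$, we have $w_0\geq w_1\geq\cdots\geq w_L$. So if $E'$ is high, then $E'_j>w_j$. A filtered object $E$ is an iterated extension of the objects that are $0$ below stage $j$ and $\gr^jE$ from stage $j$ on. Homotopy classes of maps from such an object to $E'$ form the group $[\gr^jE,E'_j]$, which vanishes if $E$ is low.

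We have $Z_0=0$, and $X_0\leq w_0$ by \eqref{eq:torus} because $r\leq m/p^\nu$. Let $j\geq1$. By Lemma~\ref{lem:gr}, a cell $\TT/C_k\times D^i$ of $\gr^jX$ has $k\mid j$, $k\mid\bm$ and $i\leq(2j+e)/k-1$. So $\gr^jX\leq w_j$. For $a>a(j)$ we have $\Phi^a\gr^jZ=0$. For $a\leq a(j)$, Lemma~\ref{lem:Y} applied to $j_a$ and $\bm/p^a$ shows that $\Phi^a\gr^jZ$ has no homology in degrees $\leq 2j_a-1+e_a$.
\end{proof}

The next lemma is a form of Smith theory. Write $\beta_a(E)=\dim H_*(\Phi^aE;\FF_p)$.

\begin{lem}\label{lem:smith}
Let $E\in\cC$ be compact. Suppose that $\Phi^aE=0$ for $a>b$ and that $\beta_a(E)\leq\beta_b(E)$ for $a\leq b$. Then an endomorphism of $E$ that is bijective on $H_*(\Phi^bE;\FF_p)$ is an equivalence.
\end{lem}

\begin{proof}
For $a<b$, the genuine $C_p$-spectrum $\Phi^aE$ is compact. Hence
\[
(H\FF_p\wedge\Phi^aE)^{tC_p}\simeq H\FF_p^{tC_p}\wedge\Phi^{a+1}E,
\]
as one checks on $S^0$ and $C_{p+}$. The action of $C_p$ on homology is trivial because it extends to $\TT$. So in total degree $0$ the Tate spectral sequence has an $E^2$-term of dimension $\beta_a(E)$ and an abutment of dimension $\beta_{a+1}(E)$. Thus $\beta_{a+1}\leq\beta_a$. The hypothesis forces equality, so the spectral sequence degenerates. A bijective endomorphism of a finite-dimensional filtered vector space is bijective on the associated graded. So an endomorphism that is bijective on $H_*(\Phi^{a+1}E;\FF_p)$ is bijective on $H_*(\Phi^aE;\FF_p)$. We conclude by downward induction on $a$.
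\end{proof}

\begin{lem}\label{lem:heart}
Let $b\leq\nu$, let $c\geq1$ be an integer, and let $f(a)=cp^{b-a}-1$. Suppose that $E$ is compact, that $\Phi^aE=0$ for $a>b$, that $E\leq f$, and that $\Sigma E>f$. Then $E$ is a finite wedge of copies of the spectra $D_a=D(a,cp^{b-a})$ with $a\leq b$.
\end{lem}

\begin{proof}
We have $D_a\leq f$ and $\Sigma D_a>f$. Choose a wedge $E'$ of copies of the $D_a$ and a map $E'\to E$ that is surjective on every $[D_a,-]$. Let $E''$ be its cofiber. Then $\Sigma E''>f$, and $[D_a,E'']=0$ because $[D_a,\Sigma E']=0$. Now $[D_a,E'']$ is $\pi_0^{C_{p^a}}$ of $S^{1-cp^{b-a}\rho}\wedge E''$. All geometric fixed points of this $C_{p^a}$-spectrum are connective, so the group surjects onto $\pi_{f(a)}\Phi^aE''$. Hence $E''>f$ and $E\to E''$ is null. So $E$ is a retract of $E'$, and by compactness of a finite subwedge.

For $a'\leq a$ the spectrum $\Phi^{a'}D_a$ is a Thom spectrum over a circle, so $\beta_{a'}(D_a)=2$. An endomorphism of $D_a$ acts by a scalar on the mod $p$ homology of $\Phi^aD_a=\Sigma^{f(a)}\TT_+$. By Lemma~\ref{lem:smith} it is invertible if this scalar is nonzero. So $D_a$ has a local endomorphism ring, and the Krull--Schmidt theorem finishes the proof.
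\end{proof}

\subsection{A model built from representation spheres}
Let $s_j$ be the dimension function $s_j(a)=\lfloor j/p^a\rfloor$. Note that $s_{j-1}(a)=j_a-1$. Define a filtered object by $\cT^q_j=\Sigma^{q-1}S^{s_j+1}/S^{s_j}$.

\begin{lem}\label{lem:telescope}
As filtered objects, $\cT\simeq\bigvee_q(\cT^q)^{\vee\binom{r-1}{q}}$ and $\cT^q_j\simeq\Sigma^q\,\TT/C_{p^\nu+}\wedge S^{s_j}$.
\end{lem}

\begin{proof}
Let $V$ and $W$ be complex representations of $\TT$ without trivial summands, such that $\dim V^H\leq\dim W^H$ for all $H$. The sphere $S^V$ is built from $S^0$ by cells $\TT/H\times D^i$ with $i<\dim_\RR V^H$. By obstruction theory, the space of equivariant maps $S^V\to S^W$ under $S^0$ is connected. It is simply connected if the inequality is strict whenever $V^H\neq0$.

Carath\'eodory's theorem \cite[Section 4.1]{GS} says that every nonzero vector in $\CC^j$ is the vector of moments $(\int t^k\,d\mu)_{1\leq k\leq j}$ of a unique positive measure $\mu$ on $\TT$ supported on at most $j$ points. By the Vandermonde determinant, a nonzero measure of this kind has a nonzero vector of moments. So $\cP_j$ is equivariantly homeomorphic to the unit sphere of $\lambda_j=\CC(1)\oplus\cdots\oplus\CC(j)$, and $\cT_j\simeq\cS_+\wedge S^{\lambda_j}$. By the first paragraph we may take the transition maps to be the standard inclusions.

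Now apply \eqref{eq:torus}. Smashing with $\TT/C_{p^\nu+}$ factors through restriction to $C_{p^\nu}$. Over that group, a power map of degree prime to $p$ gives a $p$-local equivalence $S^{\CC(p^{a(k)})}\to S^{\CC(k)}$ under $S^0$. So we may replace $S^{\lambda_j}$ with $S^{s_j}$. Finally, $\Sigma\,\TT/C_{p^\nu+}$ is the cofiber of $S^0\to S^{\CC(p^\nu)}$. Smashing this map with the $S^{s_j}$ gives a ladder of spaces under $S^0$ with rows $S^{s_j}$ and $S^{s_j+1}$. By the first paragraph, the edges of such a ladder and the homotopies filling its squares are unique up to homotopy. So it is equivalent to the ladder defining $\cT^q$.
\end{proof}

\begin{lem}\label{lem:ineq}
Let $q\geq0$.
\begin{enumerate}
\item Each $y^q_k$ is a dimension function. We have $s_{\lfloor k/2\rfloor}\leq y^q_k\leq y^{q+1}_k+1$, $\ y^q_{2j\pm1}\leq y^q_{2j}$, and $y^q_{2L+1}=s_L$.
\item The $a$ with $e_a(j)\geq q$ form an initial segment of $\{0,\ldots,\nu\}$. If $j\leq L$ is $q$-critical, then outside this segment $y^q_{2j-1}=s_{j-1}$ and $y^q_{2j}=s_j$.
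\end{enumerate}
\end{lem}

\begin{proof}
From $j_{a+1}\leq j_a\leq pj_{a+1}$ we get $e_a\geq pe_{a+1}$. So the $a$ with $e_a\geq q$ form an initial segment on which $e_a$ is non-increasing, and outside it $y^q_{2j-1}(a)=j_a-1$. Together with \eqref{eq:y}, this gives (2), the monotonicity in $a$, and $s_{j-1}\leq y^q_{2j-1}\leq y^q_{2j}$. For $j=L+1$ every $e_a$ is negative, so $y^q_{2L+1}=s_L$.

If $p^a\nmid j$, then $(j+1)_a=j_a$ and $y^q_{2j+1}(a)=y^q_{2j}(a)$. If $p^a\mid j$, then
\[
y^q_{2j+1}(a)=j_a+\max\left(0,\lfloor(e_a(j)-q-n+2)/2\rfloor\right)\leq y^q_{2j}(a).
\]
Here we used $n\geq2$, and that $e_a(j)\geq q$ if $j$ is not $q$-critical. In particular $s_j\leq y^q_{2j}$. Finally,
\[
y^q_{2j}(a)\leq j_a+\max\left(0,\lceil(e_a-q)/2\rceil\right)=y^{q+1}_{2j-1}(a)+1,
\]
which gives $y^q_k\leq y^{q+1}_k+1$ for both $k=2j-1$ and $k=2j$.
\end{proof}

Define a filtered object by the homotopy colimits
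\[
Z^q_j=\colim\left(0\leftarrow V_1\to V_2\leftarrow V_3\to\cdots\to V_{2j}\right).
\]
The spectrum $\cT^q_j$ is the colimit of the zigzag whose $k$th term is $\cT^q_{\lfloor k/2\rfloor}$ for $0\leq k\leq2j$. So Lemma~\ref{lem:ineq} gives a filtered map $\cT^q\to Z^q$. Let $M^q$ be its fiber. Since $V_{2L+1}=\cT^q_L$, we have $M^q_L\simeq M(\bm,q)$.

For $j\geq1$, put
\[
G^q_j=\Sigma^qS^{y^q_{2j}}/S^{y^q_{2j-1}},\qquad F^q_j=\fib\left(\Sigma^qS^{s_j}/S^{s_{j-1}}\to G^q_j\right).
\]
With $\tau=\Sigma^{-2}S^{\CC(p^\nu)}$, the definitions give cofiber sequences
\begin{equation}\label{eq:FG}
\tau\wedge G^{q+1}_j\to\gr^jZ^q\to G^q_j,\qquad \tau\wedge F^{q+1}_j\to\gr^jM^q\to F^q_j.
\end{equation}

\begin{lem}\label{lem:model}
For $0\leq q\leq r-1$, the object $M^q$ is low and $Z^q$ is high.
\end{lem}

\begin{proof}
For $j=0$ we have $Z^q_0=0$ and $M^q_0=\Sigma^q\,\TT/C_{p^\nu+}\leq w_0$. Let $j\geq1$. Smashing with $\tau$ is an autoequivalence of $\cC$ that does not change the underlying spectra $\Phi^aE$. So by \eqref{eq:FG} it suffices to show that $G^q_j>w_j$ and $F^q_j\leq w_j$ for every $q\geq0$. We drop the superscript $q$ from $y$.

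Suppose that $j$ is not $q$-critical. Then $G^q_j=0$. The functions $s_{j-1}$ and $s_j$ agree above $a(j)$. So $F^q_j$ is built from cells $\TT/C_{p^a}\times D^i$ with $a\leq a(j)$ and $i\leq q+2j_a-1$. This is at most $w_j(a)$, since $e_a\geq q$.

Suppose that $j$ is $q$-critical. For $a>a(j)$ we have $\Phi^aG^q_j=0$. For $a\leq a(j)$, the spectrum $\Phi^aG^q_j$ has two cells, of dimensions $q+2y_{2j}(a)$ and $q+2y_{2j-1}(a)+1$. By \eqref{eq:y} both are at least $2j_a+e_a$. So $G^q_j>w_j$.

Let $b\leq a(j)$ be the least index with $e_b<q$. By Lemma~\ref{lem:ineq}(2), the maps $S^{s_j}\to S^{y_{2j}}$ and $S^{s_{j-1}}\to S^{y_{2j-1}}$ are homeomorphisms on $C_{p^b}$-fixed points. So in forming $F^q_j$ we may collapse these fixed points in all four spheres. What remains of a sphere $S^y$ has cells $\TT/C_{p^a}\times D^i$ with $a<b$ and $i\leq2y(a)-1$. Hence $F^q_j$ is built from cells with $a<b$ and with $i$ at most the largest of
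\[
q+2j_a-1,\qquad q+2j_a-2,\qquad q+2y_{2j}(a)-2,\qquad q+2y_{2j-1}(a)-1.
\]
Since $e_a\geq q$ for $a<b$, each of these is at most $2j_a+e_a-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}
Let $M$ and $Z'$ be the wedges of $\binom{r-1}{q}$ copies of each $M^q$ and each $Z^q$, respectively. We have cofiber sequences $X\to\cT\to Z$ and $M\to\cT\to Z'$.

\medskip\noindent\emph{Step 1: $M$ is a summand of $X$.}
By Lemmas~\ref{lem:orth} and~\ref{lem:model} there are maps $Z'\to Z\to Z'$ under $\cT$. We claim that the composite is an equivalence. Fix $j\geq1$, and put $b=a(j)$ and $E=\gr^jZ'$. Then $\Phi^aE=0$ for $a>b$. Each $\Phi^aG^q_j$ is the cofiber of a map of spheres, so $\beta_a(\gr^jZ^q)$ is at most $0$, $2$ or $4$ in the following three cases.
\begin{itemize}
\item If $j$ is not $(q+1)$-critical, then $\gr^jZ^q=0$.
\item If $j$ is $(q+1)$-critical but not $q$-critical, then $\gr^jZ^q=\tau\wedge G^{q+1}_j$. By Lemma~\ref{lem:ineq}(2), the composite $\tau\wedge\Sigma^{q+1}S^{s_j}/S^{s_{j-1}}\to\gr^j\cT^q\to\gr^jZ^q$ is an equivalence on $\Phi^b$. So $\beta_b=2$.
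\item If $j$ is $q$-critical, then $\gr^j\cT^q\to\gr^jZ^q$ is an equivalence on $\Phi^b$, for the same reason. So $\beta_b=4$ by Lemma~\ref{lem:telescope}.
\end{itemize}
Thus $\beta_a(E)\leq\beta_b(E)$ for all $a$, and $\Phi^b\gr^j\cT\to\Phi^bE$ is surjective on mod $p$ homology. An endomorphism under $\cT$ therefore induces the identity on $H_*(\Phi^bE;\FF_p)$, and Lemma~\ref{lem:smith} proves the claim.

It follows that $Z\simeq Z'\vee\Sigma P$ for a filtered object $P$, in such a way that $\cT$ maps trivially to $\Sigma P$. Taking fibers gives $X\simeq M\vee P$.

\medskip\noindent\emph{Step 2: $P$ is a wedge of cells.}
Being retracts of $X$ and $Z$, the object $P$ is low and $\Sigma P$ is high. Also $P_0=0$. The attaching map $\gr^jP\to\Sigma P_{j-1}$ is null because $\Sigma P_{j-1}>w_j$. So $P_L\simeq\bigvee_j\gr^jP$. The spectrum $\gr^jP$ is a retract of $\gr^jX$, so it is compact and $\Phi^a\gr^jP=0$ for $a>a(j)$. By Lemma~\ref{lem:heart}, there are integers $\kappa_b\geq0$ with
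\[
\gr^jP\simeq\bigvee_{b\leq a(j)}D(b,2j_b+e_b)^{\vee\kappa_b}.
\]

\medskip\noindent\emph{Step 3: the multiplicities.}
Fix $j\geq1$ and $a\leq a(j)$. Let $\chi_a(E)$ be the Euler characteristic of $H_*((\Phi^aE)_{h\TT};\QQ)$. Let $\sum'$ denote the sum over the $b$ with $a\leq b\leq a(j)$ and $e_b\equiv e_a\pmod2$. A generator of $C_k$ preserves the orientation of $c\rho$ exactly when $ck\equiv c\pmod 2$. Therefore
\begin{equation}\label{eq:chiP}
\chi_a(\gr^jP)=(-1)^{e_a+1}\sum\nolimits'\kappa_b.
\end{equation}
We claim that
\begin{align}
\chi_a(\gr^jX)&=(-1)^{e_a+1}\sum\nolimits'\omega(j_b,\bm/p^b),\label{eq:chiX}\\
\chi_a(\gr^jM)&=(-1)^{e_a+1}\sum\nolimits'\epsilon(j_b,\bm/p^b).\label{eq:chiM}
\end{align}
Given this, downward induction on $a$ yields $\kappa_a=\kappa(j_a,\bm/p^a)$, which is the theorem.

For \eqref{eq:chiX}, we may replace $(j,\bm)$ with $(j_a,\bm/p^a)$ and assume that $a=0$. By Lemmas~\ref{lem:Y} and~\ref{lem:gr},
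\[
\chi_0(\gr^jX)=-\frac1j\sum_{\gamma\in C_j}\chi(Y_j^\gamma)=\frac{(-1)^{e+1}}{j}\sum_{w}\ \sum_{\gamma w=w}(-1)^{e-e/\operatorname{ord}(\gamma)},
\]
where $w$ runs over the words of length $j$ and weight $\bm$. If $w$ has stabilizer $C_k$, the last sign is the orientation character of $(e/k)\rho$. So $\chi_0(\gr^jX)$ is $(-1)^{e+1}$ times the number of cyclic words with $e/k\equiv e\pmod2$. Such a cyclic word with $v_p(k)=b$ is the $p^b$th power of a unique cyclic word whose stabilizer has order prime to $p$. The condition $e/k\equiv e$ is equivalent to the two conditions $e/k\equiv e_b$ and $e_b\equiv e$. This proves \eqref{eq:chiX}.

For \eqref{eq:chiM}, note that the unit sphere of a representation of complex dimension $h$ without trivial summands has rational orbit space $\CC P^{h-1}$. Hence
\[
\chi_a(F^q_j)=(-1)^{q+1}\left(1-y^q_{2j}(a)+y^q_{2j-1}(a)\right).
\]
Put $e'=e_{a(j)}$. The bracket is $1$ if $q\leq e'$, or if $e'<q\leq e_a$ and $q\equiv e_a\pmod2$. It is $0$ otherwise. Smashing with $\tau$ does not change $\chi_a$. So \eqref{eq:FG} and Pascal's rule give
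\[
\chi_a(\gr^jM)=\sum_q\binom rq\chi_a(F^q_j)=(-1)^{e'+1}\binom{r-1}{e'}+(-1)^{e_a+1}\sum_{\substack{e'<q\leq e_a\\ q\equiv e_a\ (2)}}\binom rq.
\]
Apply Pascal's rule to the last sum. The total is $(-1)^{e_a+1}\sum_q\binom{r-1}{q}$, taken over $e'\leq q\leq e_a$ if $e'\equiv e_a$, and over $e'<q\leq e_a$ otherwise. The second case occurs only for $p=2$, and then $b=a(j)$ is the only index omitted from $\sum'$. In both cases we obtain \eqref{eq:chiM}.\qed

\section{Topological negative cyclic and periodic homology}\label{sec:tp}

From now on $R$ is perfectoid unless we say otherwise, and $T$ is $p$-completed. The element $\xi$ is a nonzerodivisor, and
\begin{equation}\label{eq:witt}
\Ainf/\big(\xi\varphi(\xi)\cdots\varphi^{t-1}(\xi)\big)\cong W_t(R)
\end{equation}
by \cite[Lemmas 3.10 and 3.12]{BMS1}. By \cite[Theorem 6.1 and Propositions 6.2 and 6.3]{BMS2}, the homotopy of $T$ is even, and
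\[
\TC^-_*(R;\ZZ_p)=\Ainf[u,v]/(uv-\xi),\qquad \TP_*(R;\ZZ_p)=\Ainf[\sigma^{\pm1}],
\]
with $u$ and $\sigma$ in degree $2$ and $v$ in degree $-2$. The generators can be chosen so that $\can$ is linear with $u\mapsto\xi\sigma$ and $v\mapsto\sigma^{-1}$, while $\varphi$ is Frobenius-semilinear with $u\mapsto\sigma$ and $v\mapsto\varphi(\xi)\sigma^{-1}$.

The next proposition is a variant of calculations of Hesselholt and Madsen \cite[Section 9]{HMa} and of Sulyma \cite{Sul}. We include a proof because we need to know the maps.

\begin{prop}\label{prop:spheres}
For a dimension function $y$, the odd homotopy groups of $\Gamma(S^y)$ vanish and $\pi_{2i}\Gamma(S^y)\cong\fa_i(y)$. For $y\leq y'$, the map $S^y\to S^{y'}$ induces the inclusion $\fa_i(y)\subseteq\fa_i(y')$.
\end{prop}

\begin{proof}
The homotopy fixed point spectral sequence of $T\wedge\Phi^aS^y$ collapses by evenness. So this Borel $T$-module is equivalent to $\Sigma^{2y(a)}T$; compare \cite[Section 4]{Ra}. Hence $\pi_*\Gamma^h_a(S^y)$ is free over $\TC^-_*$ on a class of degree $2y(a)$, and $\pi_*\Gamma^t_a(S^y)$ is its base change along $\can$. The latter is also the base change of $\pi_*\Gamma^h_{a+1}(S^y)$ along $\varphi$, since $T^{tC_p}\wedge\Phi^{a+1}S^y\to(T\wedge\Phi^aS^y)^{tC_p}$ is an equivalence.

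So in degree $2i$ all terms of \eqref{eq:gamma} are free of rank one over $\Ainf$, and in odd degrees they vanish. The map $\can$ out of $\Gamma^h_a$ is multiplication by $\xi^{\max(i-y(a),0)}$ up to a unit. The map $\varphi$ out of $\Gamma^h_a$ is a semilinear bijection if $y(a)\leq i$. Let $b$ be the least index with $y(b)\leq i$, or $b=\nu$ if there is none. Then $\can$ is bijective for $a<b$ and $\varphi$ is bijective for $a>b$. It follows that $\Gamma(S^y)$ has even homotopy and that $\pi_{2i}\Gamma(S^y)$ projects isomorphically onto $\pi_{2i}\Gamma^h_b(S^y)$.

The group $C_p$ acts freely on $\Phi^\nu S^y$ away from $S^0$, so $\Gamma^t_\nu(S^0)\to\Gamma^t_\nu(S^y)$ is an equivalence. We obtain a map
\[
\pi_{2i}\Gamma(S^y)\to\pi_{2i}\Gamma^h_\nu(S^y)\xrightarrow{\can}\pi_{2i}\Gamma^t_\nu(S^y)\cong\Ainf\,\sigma^i
\]
that is natural in $y$. Starting from $\Gamma^h_b$, it applies $\can$ and $\varphi^{-1}$ alternately. So it is injective, with image generated by $\prod_a\varphi^{a-\nu}(\xi)^{\max(i-y(a),0)}$. Composing with the automorphism $\varphi^\nu$ of $\Ainf$ gives the result.
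\end{proof}

\section{TC calculation}\label{sec:tc}

Proposition~\ref{prop:red} and Theorem~\ref{thm:split} hold over any ring, and reduce its $K$-groups to the groups $\pi_*\Gamma(D(b,c))$ and $\pi_*\Gamma(M(\bm,q))$. We now evaluate these for $R$ perfectoid. By Proposition~\ref{prop:spheres}, the spectrum $\Gamma(S^{y'}/S^y)$ has even homotopy, with $\pi_{2i}=\fa_i(y')/\fa_i(y)$.

\begin{lem}\label{lem:cells}
If $cp^{b+1}>N$, then $\pi_N\Gamma(D(b,c))\cong W_{t(c,N)}(R)$.
\end{lem}

\begin{proof}
Define dimension functions $z^\pm$ that vanish for $a>b$ as follows. For $c$ odd and $a\leq b$, put $z^+(a)=\lceil cp^{b-a}/2\rceil$ and $z^-(a)=\lfloor cp^{b-a}/2\rfloor$, and let $E=\Sigma^{-1}S^{z^+}/S^{z^-}$. For $c$ even and $a\leq b$, put $z^+(a)=cp^{b-a}/2$ and $z^-(a)=z^+(a)-1$, and let $E=S^{z^+}/S^{z^-}$. Counting dimensions of cells as in Lemma~\ref{lem:model} shows that $E$ satisfies the hypotheses of Lemma~\ref{lem:heart}. Since $\beta_0(E)\leq2$ and $\Phi^bE\neq0$, we get $E\simeq D(b,c)$.

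So $\pi_N\Gamma(D(b,c))$ vanishes unless $N\equiv c\pmod2$. In that case it is the quotient of $\Ainf$ by the product of the $\varphi^a(\xi)$ over the $a\leq b$ with $cp^{b-a}\leq N$ and $cp^{b-a}\equiv N\pmod2$. These indices are consecutive, and there are $t(c,N)$ of them. Now apply \eqref{eq:witt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\pi_N\Gamma$ to Theorem~\ref{thm:split} and sum over the weights in Proposition~\ref{prop:red}. The homotopy of $\Gamma(V_k)$ is $Q_k$ in degree $2i+q-1$, and vanishes in degrees of the other parity. So $\Gamma(M(\bm,q))$ has homotopy $\ker\partial_i$ in degree $2i+q-1$ and $\coker\partial_i$ in degree $2i+q-2$. That is, $\pi_N\Gamma(M(\bm,q))=\Lambda_N(\bm,q)$.

Each pair $(j',\bm')$ with $1\leq j'\leq m'/n$ and $m'\leq(n-1)N$ occurs exactly once as $(j/p^a,\bm/p^a)$ with $m\leq(n-1)N<pm$. Its cell is $D(a,c)$ with $c=m'-(n-2)j'\geq m'/(n-1)$. So $cp^{a+1}>N$, and Lemma~\ref{lem:cells} applies. The pairs with $m'>(n-1)N$ have $t(c,N)=0$.
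\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The case of a perfect $\FF_p$-algebra}
Here $\Ainf=W(R)$ and we may take $\xi=p$. Given $\bm$, $q$ and $N$, let $i=\lfloor(N-q)/2\rfloor+1$. Then $Q_k=p^{B_k}W(R)/p^{A_k}W(R)$, where
\[
A_k=\sum_{a=0}^\nu\max\big(i-y^q_k(a),0\big),\qquad B_k=\sum_{a=0}^\nu\max\big(i-1-y^{q+1}_k(a),0\big).
\]
Put $A_k=B_k=0$ for $k=0$ and $k=2L+2$. For $1\leq k\leq2L+1$ define
\[
\ell_k=\begin{cases}\displaystyle\min_{k'}\max\Big(A^*_{k'},\ \max_hB_h\Big)-B_k&\text{if $k$ is even},\\[8pt]
\displaystyle A_k-\max_{k'}\min\Big(B^*_{k'},\ \min_hA_h\Big)&\text{if $k$ is odd}.\end{cases}
\]
Here $k'$ runs over the integers in $[0,2L+2]$ of the same parity as $k$, and $h$ runs over the integers between $k$ and $k'$ inclusive. We set $A^*_{k'}=0$ if $(B_{k'},k')<(B_k,k)$ lexicographically, and $A^*_{k'}=A_{k'}$ otherwise. We set $B^*_{k'}=\infty$ if $(A_{k'},k')>(A_k,k)$ lexicographically, and $B^*_{k'}=B_{k'}$ otherwise.

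\begin{cor}\label{cor:perfect}
Let $R$ be a perfect $\FF_p$-algebra. Then Theorem~\ref{thm:main} computes the integral group $K_N(A,\fm)$, and
\[
\Lambda_N(\bm,q)\cong\bigoplus_{\substack{1\leq k\leq2L+1\\ k\equiv N-q\ (2)}}W_{\ell_k}(R).
\]
\end{cor}

\begin{proof}
The groups $K_N(A,\fm)$ are $p$-primary torsion of bounded exponent \cite{GH}, so $p$-completion does not change them. By flat base change along $\ZZ_p\to W(R)$, it suffices to prove the second claim for $R=\FF_p$. The argument is the elder rule of persistent homology \cite{EH}.

Form a graph whose vertices are the even $k\in[0,2L+2]$ and a base vertex $*$. For odd $h$, join $h-1$ to $h+1$ by an edge with label $B_h$. Join each even $k$ to $*$ by an edge with label $A_k$. Then $\coker\partial_i$ is the quotient of $\bigoplus_kp^{B_k}\ZZ_p\,g_k$ by the elements $p^\lambda(g_k-g_{k'})$, one for each edge $kk'$ with label $\lambda$, where $g_*=0$. Order the vertices lexicographically by $(B_k,k)$, with $*$ first. Let $\delta_k$ be the least $\lambda$ such that $k$ is joined to some earlier vertex $k^-$ by a path with all labels at most $\lambda$.

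The elements $p^{B_k}(g_k-g_{k^-})$ form a basis, and each $p^{\delta_k}(g_k-g_{k^-})$ is a relation. These generate all the relations. Indeed, modulo them, induction shows that $p^\lambda g_k$ equals $p^\lambda g_o$, where $o$ is the earliest vertex joined to $k$ by a path with labels at most $\lambda$. So the cokernel is $\bigoplus_k\ZZ/p^{\delta_k-B_k}$. By inspection $\delta_k-B_k=\ell_k$, and the two end vertices contribute nothing.

The Pontryagin dual of $\ker\partial_i$ is the cokernel of the transposed map between the groups $p^{-A_k}\ZZ_p/p^{-B_k}\ZZ_p$. The same argument applies, with the odd $k$ as vertices and $(-B,-A)$ in place of $(A,B)$.
\end{proof}

\subsection{The case of one or two variables}
For $d\leq2$ only $q=0$ and $q=1$ occur, and the matrices simplify. Put $m_a=m/p^a$ and $z(a)=\lceil m_a/n\rceil$. For each $b\leq\nu$ with $m_b\equiv1\pmod n$, put $c_b=2(m_b-1)/n+1$. For $a\leq b$ let $z_b^+(a)=\lceil c_bp^{b-a}/2\rceil$ and $z_b^-(a)=\lfloor c_bp^{b-a}/2\rfloor$, and for $a>b$ let $z_b^\pm(a)=z(a)$.

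\begin{prop}\label{prop:plane}
Let $R$ be perfectoid.
\begin{enumerate}
\item We have $\Lambda_{2i}(\bm,0)=0$ and $\Lambda_{2i-1}(\bm,0)\cong W_h(R)$, where $h$ is the number of $a\leq\nu$ with $n\nmid m_a$ and $m_a<ni$.
\item If $r\geq2$, then $\Lambda_{2i}(\bm,1)$ and $\Lambda_{2i-1}(\bm,1)$ are the kernel and cokernel of the diagonal map
\[
\fa_i(z)/\fa_i(z-1)\longrightarrow\bigoplus_b\fa_i(z_b^+)/\fa_i(z_b^-).
\]
\end{enumerate}
\end{prop}

\begin{proof}
If $n\mid m$, then $Q_{2L+1}\to Q_{2L}$ is the identity for $q=0,1$, and we cancel it. So the last term is $Q_{2l+1}$ with $l=\lceil m/n\rceil-1$, and no $j\leq l$ is $0$- or $1$-critical. For $q=0$ each $Q_{2j-1}\to Q_{2j}$ with $j\leq l$ is the identity. What remains is $Q_{2l+1}=\fa_i(z)/\fa_i(z')$ with $z'(a)=\lfloor m_a/n\rfloor$. This proves (1).

For $q=1$ we have $Q_{2l+1}=\fa_i(z)/\fa_i(z-1)$. The restriction of $\partial_i$ to the other odd terms is injective on the numerators of the $Q_k$ and bijective on their denominators. So it is injective, and its cokernel can be computed from the numerators. The $2$-critical $j\leq l$ are the integers $(m-p^b)/n$ with $b$ as above. For these, the numerators of $Q_{2j-1}$ and $Q_{2j}$ are $\fa_i(z_b^-)$ and $\fa_i(z_b^+)$. The other $j$ cancel. So the cokernel is $\bigoplus_b\fa_i(z_b^+)g_b$ modulo the submodules $\fa_i(z_b^-)(g_b-g_{b'})$. Here $b'$ is the next larger index, and $g_{b'}=0$ if there is none. Since $z_b^+\leq z_{b'}^+$, we may replace $g_b$ with $g_b-g_{b'}$. The term $Q_{2l+1}$ maps to the $g_b$ with least $b$, which is the sum of the new generators.
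\end{proof}

For $d=1$ all the $\kappa(j,\bm)$ vanish, and (1) recovers the groups of \cite{HMb,Rb} in the product form of \cite{Spe}.

\begin{rem}\label{rem:torsion}
Take $d=2$, $n=p=5$, $N=13$ and $\bm=(25,5)$. Only $b=1$ occurs, with $z=(6,2)$, $z_1^+=(8,2)$ and $z_1^-=(7,1)$. So $\Lambda_{13}(\bm,1)\cong\Ainf/(\xi,\varphi(\xi))\cong R/5$, and this is a summand of $K_{13}(R[x,y]/(x,y)^5,\fm;\ZZ_5)$. If $R$ is nonzero and $p$-torsion free, then every $W_t(R)$ is $p$-torsion free. So this $K$-group is not a product of groups of truncated Witt vectors of $R$, in contrast with the cases $n=2$ and $d=1$.
\end{rem}

\subsection{The case of the integers}
Theorem~\ref{thm:split} also determines the rational groups. For $n=2$ the corresponding cyclic homology was computed by Rudman \cite{Rud}.

\begin{cor}
For $R=\ZZ$, the dimension of $K_N(A,\fm)\otimes\QQ$ is $\sum\binom{r-1}{q}+\sum\kappa(j,\bm)$. The first sum is over the pairs $(\bm,q)$ with $0\leq q<r$, $n\nmid m-q$ and $q+2\lfloor(m-q)/n\rfloor+1=N$. The second is over the pairs $(j,\bm)$ with $1\leq j\leq L$ and $m-(n-2)j=N$, and $\kappa$ is formed with any prime $p>m$.
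\end{cor}

\begin{proof}
By \cite{Goo}, the group is $\operatorname{HC}_{N-1}(A_\QQ,\fm_\QQ)=\bigoplus_{\bm}\widetilde H_{N-1}((X_{\bm})_{h\TT};\QQ)$. For $p>m$ we have $\nu=0$, and $D(0,c)=\Sigma^{c-1}\TT_+$. Let $l=\lfloor(m-q-1)/n\rfloor$. The map $V_{2j-1}\to V_{2j}$ is the identity for $j\leq l$, and $V_{2j+1}\to V_{2j}$ is the identity for $j>l$. So $M(\bm,q)\simeq V_{2l+1}$. This is $0$ if $n\mid m-q$, and $\Sigma^{q+2l}\TT_+$ otherwise.
\end{proof}

\subsection{Relationship to the work of Riggenbach}
For $n=2$ the formula of \cite{Ra} is shorter than ours, and it gives a check on the multiplicities. Take $d=p=3$, $N=9$ and $\bm=(3,3,3)$. In the variables $x_1,x_2,x_3$ there are $2$ aperiodic cyclic words of weight $(1,1,1)$ and $186$ of weight $(3,3,3)$. So by \cite{Ra} these weights contribute $W_2(R)^2\oplus R^{186}$. In Theorem~\ref{thm:main} the nonzero multiplicities are $\kappa(4,\bm)=132-2$ and $\kappa(3,\bm)=54-1$, which give $R^{183}$. For $q=0,1,2$ the groups $\Lambda_9(\bm,q)$ are $W_2(R)$, $R$ and $W_2(R)\oplus R$, with multiplicities $1$, $2$ and $1$. The totals agree.

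There is one discrepancy. For $p=2$ and odd degrees, the main theorem in the arXiv version of \cite{Ra} contains an additional product over an index $\nu$, and as printed it would give $K_1(A,\fm;\ZZ_2)=0$. For $d=1$ and $n=p=2$, Proposition~\ref{prop:plane}(1) gives $K_{2i-1}(A,\fm;\ZZ_2)\cong R^i$, in agreement with \cite{HMb,Rb} and with the discussion in \cite[Section 7.3]{Ra}.

\begin{thebibliography}{AGHL14}
\bibitem[Ang15]{Ang} V. Angeltveit, \emph{On the $K$-theory of truncated polynomial rings in non-commuting variables}, Bull. Lond. Math. Soc. 47 (2015); arXiv:1409.4157.
\bibitem[AGHL14]{AGHL} V. Angeltveit, T. Gerhardt, M. Hill and A. Lindenstrauss, \emph{On the algebraic $K$-theory of truncated polynomial algebras in several variables}, J. K-Theory 13 (2014).
\bibitem[BMS18]{BMS1} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
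\bibitem[BMS19]{BMS2} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem[Bon10]{Bon} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
\bibitem[DGM13]{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem[EH10]{EH} H. Edelsbrunner and J. Harer, \emph{Computational topology: an introduction}, Amer. Math. Soc., 2010.
\bibitem[EK90]{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra 129 (1990).
\bibitem[GH11]{GH} T. Geisser and L. Hesselholt, \emph{On the relative and birelative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math. Soc. 24 (2011).
\bibitem[Goo86]{Goo} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
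\bibitem[GS58]{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz forms and their applications}, Univ. of California Press, 1958.
\bibitem[HM97a]{HMa} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem[HM97b]{HMb} L. Hesselholt and I. Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997).
\bibitem[HHR16]{HHR} M. Hill, M. Hopkins and D. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).
\bibitem[KS84]{KS} W. van der Kallen and J. Stienstra, \emph{The relative $K_2$ of truncated polynomial rings}, J. Pure Appl. Algebra 34 (1984).
\bibitem[LM08]{LM} A. Lindenstrauss and R. McCarthy, \emph{The algebraic $K$-theory of extensions of a ring by direct sums of itself}, Indiana Univ. Math. J. 57 (2008).
\bibitem[NS18]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
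\bibitem[Rig20]{Ra} N. Riggenbach, \emph{On the algebraic $K$-theory of double points}, arXiv:2007.01227.
\bibitem[Rig22]{Rb} N. Riggenbach, \emph{$K$-theory of truncated polynomials}, arXiv:2211.11110.
\bibitem[Rud20]{Rud} E. Rudman, \emph{The cyclic homology of $k[x_1,x_2,\ldots,x_d]/(x_1,x_2,\ldots,x_d)^2$}, arXiv:2010.08845.
\bibitem[Spe20]{Spe} M. Speirs, \emph{On the $K$-theory of truncated polynomial algebras, revisited}, Adv. Math. 366 (2020).
\bibitem[Sul22]{Sul} Y. Sulyma, \emph{$\mathrm{RO}(\TT)$-graded $\mathrm{TF}$ of perfectoid rings}, arXiv:2205.12151.
\bibitem[Vas92]{Vas} V. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.
\end{thebibliography}

\end{document}
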